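\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\E}{\mathbb{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Small totients]{Small totients in every reduced class to almost all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We go below the square-root barrier in the totient analogue of Linnik's problem. For almost all odd $m$, every reduced class modulo $m$ contains a value $\varphi(n)$ with $n\le m^{13/8+\epsilon}$. The bound for the number of exceptional moduli saves a power, and for these moduli the exponent $7/4+\epsilon$ is still admissible.
\end{abstract}

\maketitle

\section{Introduction}

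A totient is a value of Euler's function $\varphi$. The question of which residue classes contain totients was studied by Dence and Pomerance \cite{DP} and by Ford, Konyagin and Pomerance \cite{FKP}. When $m$ is odd, every reduced class $a\Mod m$ contains one, and we write $N(a,m)$ for the least $n$ with $\varphi(n)\equiv a\Mod m$. Plainly $\max_aN(a,m)\ge\varphi(m)$, and one expects that $N(a,m)\ll_\epsilon m^{1+\epsilon}$.

Friedlander and Shparlinski \cite{FS} obtained the exponent $5/2+\epsilon$ for prime $m$, and $3+\epsilon$ for $m$ free of small prime factors. Both were lowered to $2+\epsilon$, by Garaev \cite{Ga} and by Cilleruelo and Garaev \cite{CG} respectively. Jha \cite{Jha} then proved that $N(a,m)\ll_\epsilon m^{2+\epsilon}$ for every odd $m$. These proofs bound a sum over the characters modulo $m$ by absolute values, and such an argument stops at $m^2$ even with square-root cancellation in each term. Matom\"aki and Ter\"av\"ainen \cite{MT} discuss this barrier for several problems of Linnik type.

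Our main result goes well below the barrier for almost all moduli, with no residue class excepted.

\begin{thm}\label{main}
Let $0<\delta\le1/8$ and $\epsilon>0$. For all odd $m\le M$, with at most $O_{\delta,\epsilon}(M^{1-8\delta/5+\epsilon})$ exceptions, we have
\[\max_{(a,m)=1}N(a,m)\le m^{13/8+\delta}.\]
\end{thm}

\noindent Because of the power saving, the bound also holds for almost all prime moduli. The first step of the proof already gives a bound for the exceptional moduli, which we record without optimising it.

\begin{thm}\label{all}
For any $\epsilon>0$, any odd $m$ and any $a$ with $(a,m)=1$, we have $N(a,m)\ll_\epsilon m^{7/4+\epsilon}$.
\end{thm}

\noindent We do not reach the expected exponent $1+\epsilon$. Remark \ref{limit} explains where our method stops.

The proof has two parts. The first reduces the problem to finding integers up to $x$, in a prescribed class modulo $m$, that split into factors smaller than $x/m$. It rests on a theorem of Hughes \cite{Hu} on primes of the form $kh+1$, stated below as Lemma \ref{hughes}. Hughes adapts a method of L\"u, Wang and Wu, which goes back to \cite{OA}. His paper is a recent preprint, and both of our theorems depend on it; he reports that the result we use has been checked in Lean from classical hypotheses.

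The second part constructs these integers and does not use \cite{Hu}. Weil's bound supplies them when $x>m^{7/4+\epsilon}$, much as in the work of Balog and Pomerance \cite{BP} on smooth numbers. To reach $13/8$ we prove a fourth moment estimate for sums of Kloosterman fractions, on average over $m$. Averages of this kind, with a maximum over the class, were treated by Fouvry and Shparlinski \cite{FoS} and by Irving \cite{Ir} by counting solutions of congruences. We use instead Young's large sieve for rationals \cite{Yo}, which allows us to leave out the zero frequency. The estimate shows that, among the solutions of $uv\equiv b\Mod m$ with $u,v\asymp\sqrt x$, more than half have a suitably factorable $u$. By symmetry the same is true of $v$, so both factor for a positive proportion of the solutions.

\subsection{Notations}
The letters $p$ and $\ell$ denote primes, $(a,b)$ is the greatest common divisor, and $\tau$ and $\tau_3$ are the usual divisor functions. We put $e(t)=e^{2\pi it}$ and $L=\log m$, and $\overline n$ is the inverse of $n$ modulo $m$. A star restricts a sum to reduced classes or to primitive characters. An integer is $D$-smooth if none of its prime factors exceeds $D$. Implied constants may depend on the fixed parameters $\epsilon,\eta,\lambda$. We assume throughout that $m$ and $M$ are large.

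\section{Setup}

Our first proposition produces one small integer whose divisors turn nearly every $h$ into a shifted prime. It is proved in Section \ref{sprimes}.

\begin{prop}\label{shift}
For every large odd $m$ there are a positive integer $R\le\exp(L^{4/5})$ with $(R\varphi(R),m)=1$ and a set $\mathcal E$ of positive integers with $\sum_{h\in\mathcal E}1/h\le L^{-4}$, such that the following holds. For each integer $h\in[m^{1/7},m^{4/5}]\setminus\mathcal E$, there are at least four divisors $k$ of $R$ for which $kh+1$ is prime.
\end{prop}

Given $\eta>0$, $x\le m^2$ and $s\in\{3,4\}$, let $J_s(b)$ be the number of solutions of
\begin{equation}\label{cong}
h_1\cdots h_s\equiv b\Mod m,\qquad h_1\cdots h_s\le x,\qquad m^{1/7}\le h_i\le\min(m^{4/5},xm^{-1-\eta}).
\end{equation}

\begin{lem}\label{transfer}
Let $m$ be odd and large in terms of $\eta$. If $J_s(b)\ge x/(mL)$ for every $b$ coprime to $m$, then $N(a,m)\le x\exp(6L^{4/5})$ for every $a$ coprime to $m$.
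\end{lem}

\begin{proof}
Define $b$ by $R^s\varphi(R)\,b\equiv a\Mod m$. By Shiu's theorem \cite{Shiu}, the sum of $\tau_3(n)$ over the $n\le y$ in a reduced class modulo $m$ is $\ll y(\log y)^2/m$ when $y\ge m^{1+\eta}$. So the number of solutions of \eqref{cong} with some $h_i\in\mathcal E$ is
\[\ll\sum_{h\in\mathcal E}\frac{xL^2}{hm}\le\frac{x}{mL^2}.\]
Hence there is a solution with no $h_i$ in $\mathcal E$. Since $s\le4$, we can choose $k_i\mid R$ so that the numbers $p_i=k_ih_i+1$ are distinct primes. They all exceed $R$. Put
\[n=p_1\cdots p_s\cdot\frac{R^{s+1}}{k_1\cdots k_s}\le 16R^5x.\]
The last factor has the same prime divisors as $R$. Therefore $\varphi(n)=R^s\varphi(R)h_1\cdots h_s\equiv a\Mod m$.
\end{proof}

\begin{lem}\label{weil}
Let $(b,m)=1$ and let $I,I'$ be intervals of length at most $m$. The number of $(u,v)\in I\times I'$ with $uv\equiv b\Mod m$ is $\varphi(m)m^{-2}|I||I'|+O(m^{1/2+\epsilon})$.
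\end{lem}

\begin{proof}
This is a standard consequence of Weil's bound for Kloosterman sums; see \cite{Shp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $\eta$ be small and $x=8m^{7/4+3\eta}$. For each $h_3\in(m^{1/4+\eta},2m^{1/4+\eta}]$ coprime to $m$, count the pairs $h_1,h_2\in(m^{3/4+\eta},2m^{3/4+\eta}]$ by Lemma \ref{weil}. This gives $J_3(b)\gg(\varphi(m)/m)^2x/m$. As $m/\varphi(m)\ll\log L$, Lemma \ref{transfer} applies.
\end{proof}

For Theorem \ref{main} we need the following count, which occupies Sections \ref{sfourth}--\ref{sfinal}.

\begin{prop}\label{count}
Let $5/8<\lambda\le3/4$, let $\eta>0$ be small in terms of $\lambda$, and put $x=4M^{1+\lambda}$. For all but $O(M^{2-8\lambda/5+15\eta})$ integers $m\in(M,2M]$, we have $J_4(b)\ge x/(mL)$ for every $b$ coprime to $m$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda$ slightly smaller than $5/8+\delta$ and $\eta$ small, so that $2-8\lambda/5+15\eta\le1-8\delta/5+\epsilon$. By Proposition \ref{count} and Lemma \ref{transfer}, the stated bound holds for all but $O(M^{1-8\delta/5+\epsilon})$ odd $m\in(M,2M]$. Now sum over dyadic ranges.
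\end{proof}

\section{Sums involving shifted primes}\label{sprimes}

Let $\Lambda_w(n)$ equal $\prod_{\ell\le w}(1-1/\ell)^{-1}$ if $n$ has no prime factor up to $w$, and $0$ otherwise.

\begin{lem}[Hughes]\label{hughes}
For each $C>0$ there are positive integers $K$ and $B$ with the following property. Let $y$ be large, let $(\log y)^B\le w\le\exp((\log y)^{9/10})$, and put $w_i=16^{i-1}(\log y)^{1/10}$. For $i\le K$, let $\mathcal Q_i$ be any set of primes in $(e^{w_i},e^{2w_i}]$. Then
\[\sum_{h\ge1}\bigg|\sum_{\substack{k\in\mathcal Q_1\cdots\mathcal Q_K\\ y<kh+1\le2y}}(\Lambda-\Lambda_w)(kh+1)\bigg|\ll_C\frac{y}{(\log y)^{C}}.\]
\end{lem}

\begin{proof}
This is \cite[Theorem 12]{Hu} with $c=2$, $\vartheta=1/4$, $\kappa=1/10$ and $\nu=-1$. We use the first $K$ bands and take $\xi$ to be the indicator function of $\bigcup\mathcal Q_i$.
\end{proof}

We take $C=8$, and we may assume that $B\ge3$. Put $w=L^B$, $J=K+1$ and $W_i=16^{i-1}L^{1/10}$, and define
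\[\mathcal Q_i=\{p:\ e^{W_i}<p\le e^{3W_i/2},\ (p(p-1),m)=1\}\qquad(1\le i\le J).\]
Since $2\cdot8^{-1/10}>3/2$, Lemma \ref{hughes} applies to this $w$ and to $\mathcal Q_1,\dots,\mathcal Q_K$ for every $y\in[m^{1/8},m]$.

\begin{lem}\label{sieve}
For each $\ell\le w$, let $\Omega_\ell$ be a set of at most $\min(2,\ell-2)$ reduced classes modulo $\ell$, which contains the class $1$ if $\ell\mid m$. Then the primes in $\mathcal Q_i$ that avoid every $\Omega_\ell$ have reciprocal sum $\gg(\log L)^{-2}$.
\end{lem}

\begin{proof}
Let $\log y\asymp L^{1/10}$, so that $\log w\asymp\log\log y$. By the fundamental lemma of the sieve and the Bombieri--Vinogradov theorem, there are $\gg y(\log y)^{-1}(\log w)^{-2}$ primes in $(y,2y]$ that avoid every $\Omega_\ell$. So such primes in $(e^{W_i},e^{3W_i/2}]$ have reciprocal sum $\gg(\log L)^{-2}$. If one of them is not in $\mathcal Q_i$, then it divides $m$, or it is $1\Mod\ell$ for some $\ell\mid m$ with $\ell>w$. These primes contribute $\ll Le^{-W_1}+L^2/w\ll1/L$.
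\end{proof}

As $m$ is odd, the lemma gives $(\log L)^{-2}\ll\sum_{p\in\mathcal Q_i}1/p\ll1$. Choose $p_i\in\mathcal Q_i$ independently, with probabilities proportional to $1/p_i$, and put $\mathbf k=p_1\cdots p_J$. Let $\theta(n)=L$ if $n$ is prime and $\theta(n)=0$ otherwise, and set
\[\rho(h)=\E\,\theta(\mathbf kh+1).\]
Let $\mathcal H$ be the set of even $h\in[m^{1/7},m^{5/6}]$, subject when $3\mid m$ to the further condition $2^Jh\not\equiv-1\Mod3$. We call a set of positive integers \emph{thin} if its reciprocal sum is $O(L^{-5})$.

\begin{lem}\label{mean}
We have $\rho(h)\ge(\log L)^{-3}$ for all $h\in\mathcal H$ outside a thin set.
\end{lem}

\begin{proof}
Integrate the bound of Lemma \ref{hughes} against $dy/y^2$ over $[m^{1/8},m]$. Since $\int_{n/2}^ndy/y^2=1/n$, we obtain
\[\sum_{m^{1/7}\le h'\le m^{6/7}}\bigg|\sum_{k\in\mathcal Q_1\cdots\mathcal Q_K}\frac{(\Lambda-\Lambda_w)(kh'+1)}{kh'+1}\bigg|\ll L^{-7}.\]
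Changing the denominator to $kh'$ costs $O(Lm^{-1/7})$. Each $h'$ has $O(L)$ representations $p_Jh$, so
\begin{equation}\label{l1}
\sum_{h\in\mathcal H}\frac1h\,\big|\E(\Lambda-\Lambda_w)(\mathbf kh+1)\big|\ll L^{-6}(\log L)^{2J}.
\end{equation}
This remains true if $\Lambda$ is restricted to primes, because the sum of $\tau(n-1)/n$ over the proper prime powers $n\in[m^{1/7},m]$ is $O(m^{-1/20})$.

Now let $h\in\mathcal H$, fix $p_2,\dots,p_J$, and put $g=hp_2\cdots p_J$. Let $\Omega_\ell$ consist of the class $1$ if $\ell\mid m$, together with the class $-g^{-1}$ if $\ell\nmid g$. Then $\Omega_2$ is empty. If $3\mid m$, then every $p_i$ is $2\Mod3$, so $2\notin\Omega_3$ by the definition of $\mathcal H$. Thus $|\Omega_3|\le1$ in all cases. Lemma \ref{sieve}, applied to $p_1$, gives $\E\Lambda_w(\mathbf kh+1)\gg(\log L)^{-2}$. The result follows from \eqref{l1} and Markov's inequality.
\end{proof}

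The product of all the primes in the sets $\mathcal Q_i$ is far too large to serve as $R$. We shall therefore keep only a small random sample of them, and for this we need a variance bound. For $I\subseteq\{1,\dots,J\}$, let $\mathbf k'$ be obtained from $\mathbf k$ by keeping the $p_i$ with $i\in I$ and choosing the others afresh. Put
\[V_I(h)=\E\,\theta(\mathbf kh+1)\theta(\mathbf k'h+1).\]

\begin{lem}\label{var}
If $|I|<J$, then $V_I(h)\le L^{1/4}$ for all $h\in\mathcal H$ outside a thin set.
\end{lem}

\begin{proof}
Let $r=28$. Taking $r$ independent copies of $(\mathbf k,\mathbf k')$, we write $V_I(h)^r=\E\prod_{j\le2r}\theta(k_jh+1)$. Any two of the $k_j$ are independent in at least one coordinate. Hence they are all distinct with probability $1-O(e^{-W_1/2})$, and the remaining event is negligible. For distinct $k_j$, the upper bound sieve \cite[Theorem 2.3]{HR} gives
\[\sum_{h\le y}\prod_{j\le2r}\theta(k_jh+1)\ll y\Big(\frac{\Delta}{\varphi(\Delta)}\Big)^{2r}\ll y(\log L)^{2r}\qquad(y\ge m^{1/7}),\]
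where $\Delta=\prod_jk_j\prod_{i<j}|k_i-k_j|\le m$. So $\sum_{h\in\mathcal H}V_I(h)^r/h\ll L^2$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shift}]
Let $T=\lceil L^{2/3}\rceil$, and draw $T$ primes from each $\mathcal Q_i$, independently and with the probabilities above. Let $X_h$ be the average of $\theta(kh+1)$ over the $T^J$ products $k$ formed from one draw for each $i$. Then $\E X_h=\rho(h)$. Two products with no draw in common are independent, so
\[\operatorname{Var}X_h\le\sum_{I\ne\emptyset}T^{-|I|}V_I(h).\]
Here $V_I(h)=L\rho(h)$ when $|I|=J$, and $J\ge2$. For $h\in\mathcal H$ outside the thin sets of Lemmas \ref{mean} and \ref{var}, Chebyshev's inequality gives
\[\mathbb P(X_h=0)\le\frac{L(\log L)^3}{T^2}+\frac{2^JL^{1/4}(\log L)^6}{T}\le L^{-1/4}.\]
Run this experiment $24$ times independently. The expected reciprocal sum of those $h$ for which $X_h=0$ every time is $O(L^{-5})$. Fix an outcome for which they form a thin set, and let $R_0$ be the product of the distinct primes drawn. Then every $h\in\mathcal H$ outside a thin set $\mathcal E_0$ has $kh+1$ prime for some $k\mid R_0$.

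Put $R=2^8R_0$. Then $\log R\ll TL^{1/10}\ll L^{23/30}$ and $(R\varphi(R),m)=1$. Let $\mathcal E$ be the thin set of $h$ with $2^jh\in\mathcal E_0$ for some $1\le j\le8$. If $h\in[m^{1/7},m^{4/5}]\setminus\mathcal E$, then $2^jh\in\mathcal H\setminus\mathcal E_0$ for at least four such $j$. The resulting divisors $2^jk$ of $R$ are distinct, since $R_0$ is odd.
\end{proof}

\section{Sums involving Kloosterman fractions}\label{sfourth}

In the next two lemmas, $\beta(A,P)$ are complex numbers indexed by the pairs of coprime positive integers with $AP\le Z$, and $\|\beta\|^2=\sum|\beta(A,P)|^2$.

\begin{lem}[Young]\label{young}
For $Q,Z\ge1$,
\[\sum_{f\le Q}\ \sideset{}{^*}\sum_{\chi\bmod f}\bigg|\sum_{A,P}\beta(A,P)\chi(A)\overline\chi(P)\bigg|^2\ll(QZ)^\epsilon(Q^2+Z)\|\beta\|^2.\]
\end{lem}

\begin{proof}
This is the case $k=T=1$ of \cite[Theorem 1.1]{Yo}, summed over dyadic ranges. The twist by $(A/P)^{it}$ and the integral over $t$ that appear there are removed by the inequality $|G(1)|^2\ll\int_{1/2}^1(|G|^2+|G'|^2)\,dt$.
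\end{proof}

We need an additive form in which $A$ may share a factor with the modulus.

\begin{lem}\label{additive}
For $Q,Z\ge1$,
\[\sum_{m\le Q}\ \sideset{}{^*}\sum_{c\bmod m}\bigg|\sum_{\substack{A,P\\(P,m)=1}}\beta(A,P)\,e\Big(\frac{cA\overline P}{m}\Big)\bigg|^2\ll(QZ)^\epsilon(Q^2+Z)\|\beta\|^2.\]
\end{lem}

\begin{proof}
Let $\chi\Mod m$ be induced by the primitive character $\psi\Mod f$, and write $m=fr$. Detecting $(c,r)=1$ with the M\"obius function, we find for $(P,m)=1$ that
\[\sum_{c\bmod m}\overline\chi(c)\,e\Big(\frac{cA\overline P}m\Big)=\mathfrak g(\overline\psi)\,\overline\psi(P)\sum_{\substack{dt=r\\ d\mid A}}d\,\mu(t)\,\overline\psi(t)\,\psi(A/d),\]
where the Gauss sum $\mathfrak g(\overline\psi)$ has modulus $\sqrt f$. We apply Parseval's identity on the reduced classes, then Cauchy's inequality over $d\mid r$, and we use $f/\varphi(m)\ll Q^\epsilon/r$. The sum in the lemma is thus
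\[\ll Q^{2\epsilon}\sum_{dt\le Q}\frac dt\sum_{f\le Q/dt}\ \sideset{}{^*}\sum_{\psi\bmod f}\bigg|\sum_{\substack{d\mid A\\(P,dt)=1}}\beta(A,P)\,\psi(A/d)\,\overline\psi(P)\bigg|^2.\]
By Lemma \ref{young}, this is
\[\ll(QZ)^{3\epsilon}\sum_{dt\le Q}\frac dt\Big(\frac{Q^2}{d^2t^2}+\frac Zd\Big)\sum_{\substack{A,P\\ d\mid A}}|\beta(A,P)|^2\ll(QZ)^{4\epsilon}(Q^2+Z)\|\beta\|^2.\qedhere\]
\end{proof}

The next count uses an observation of Karatsuba \cite{Ka} on sums of reciprocals.

\begin{lem}\label{energy}
Let $1\le H\le N$. The equation $h_1/n_1+\dots+h_4/n_4=0$ has $O(H^2N^{2+\epsilon})$ solutions in reduced fractions with $|h_i|\le H$ and $1\le n_i\le N$.
\end{lem}

\begin{proof}
In a solution, no prime divides exactly one $n_i$. So $n_1n_2n_3n_4$ is squarefull, which leaves $O(N^{2+\epsilon})$ choices for the $n_i$. Let $q$ be their least common multiple. The vector $(q/n_i)_i$ is primitive and has length at least $q/N$. The vector $(h_i)_i$ lies in the lattice orthogonal to it, which has rank $3$, determinant at least $q/N$, and successive minima at least $1$. Hence there are $O(H^2+H^3N/q)$ choices for the $h_i$. The total is
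\[\ll H^2N^{2+\epsilon}+H^3N\sum_{q\le N^4}\frac{\tau(q)^4}q\ll H^2N^{2+\epsilon}.\qedhere\]
\end{proof}

\begin{lem}\label{fourth}
Let $1\le H\le N\le M$ and $|\alpha_{h,n}|\le1$, and put
\[S_m(c)=\sum_{0<|h|\le H}\ \sum_{\substack{n\le N\\(n,m)=1}}\alpha_{h,n}\,e\Big(\frac{ch\overline n}m\Big).\]
Then
\[\sum_{m\le2M}\ \sideset{}{^*}\sum_{c\bmod m}|S_m(c)|^4\ll M^\epsilon(M^2+HN^3)H^2N^2.\]
\end{lem}

\begin{proof}
The terms with $(h,n)=g$ are absent if $(g,m)>1$. Otherwise they form a sum of the same kind over coprime pairs, with parameters $H/g$ and $N/g$. By Minkowski's inequality, at the cost of a factor $(\sum_{g\le H}1/g)^4$, we may therefore assume that $\alpha$ is supported on coprime pairs.

Expand $|S_m(c)|^2$. The diagonal terms contribute $O(HN)$. In the others, write $h_1/n_1-h_2/n_2=\pm A/P$ in lowest terms, so that $P\mid n_1n_2$ and $AP\le2HN^3$. We retain the condition $(P,m)=1$ and detect $(n_1n_2,m)=1$ with the M\"obius function. This gives
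\[|S_m(c)|^2=O(HN)+2\operatorname{Re}\sum_{t\mid m}\mu(t)\sum_{\substack{A,P\\(P,m)=1}}\beta_t(A,P)\,e\Big(\frac{cA\overline P}m\Big),\]
where
\[\beta_t(A,P)=\sum_{\substack{h_1/n_1-h_2/n_2=A/P\\ t\mid n_1n_2}}\alpha_{h_1,n_1}\overline{\alpha_{h_2,n_2}}\]
does not depend on $m$. Square both sides, apply Cauchy's inequality over $t\mid m$, and then drop the condition $t\mid m$. By Lemma \ref{additive}, the fourth moment is
\[\ll M^2H^2N^2+M^\epsilon(M^2+HN^3)\sum_t\|\beta_t\|^2.\]
Lemma \ref{energy} and the divisor bound give $\sum_t\|\beta_t\|^2\ll H^2N^{2+\epsilon}$.
\end{proof}

\section{Integers without a divisor in a given interval}

What matters in the next lemma is that the constant is less than $1/2$.

\begin{lem}\label{density}
Let $D$ be large, $D^{11/4}\le U\le D^4$ and $U\le m\le U^2$. At most $0.485\,U\varphi(m)/m$ integers $u\in(U,2U]$ are coprime to $m$ and have no divisor in $[D^{3/4},D]$.
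\end{lem}

\begin{proof}
We use two standard estimates. First, M\"obius inversion gives
\begin{equation}\label{harm}
\sum_{\substack{s\le y\\(s,m)=1}}\frac1s=\frac{\varphi(m)}m\log y+O((\log L)^2)\qquad(y\ge1).
\end{equation}
Second, let $\Phi(y)$ count the integers $r>1$ in $(y,2y]$ with no prime factor up to $D$. For $y=D^t$ with $1\le t\le4$, we have $\Phi(y)=(\omega(t)+o(1))y/\log D$ uniformly, where $\omega$ is Buchstab's function \cite[Chapter III.6]{Te}. Recall that $\omega(t)\le1$ for $t\ge1$ and $\omega(t)\le0.5672$ for $t\ge2$. The bound $\Phi(y)\le(1+o(1))y/\log D$ also holds for $y<D$, by the prime number theorem.

Write an integer counted by the lemma as $u=sr$, where $s$ is its largest $D$-smooth divisor. Either $s<D^{3/4}$ or $s>D$. In the first case $U/s\ge D^2$, so by \eqref{harm} the number of such $u$ is at most
\begin{equation}\label{first}
\big(\tfrac34\cdot0.5672+o(1)\big)U\varphi(m)/m.
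\end{equation}

In the second case, $s$ lies in the set $\mathcal S$ of $D$-smooth integers that exceed $D$, are coprime to $m$, and have no divisor in $[D^{3/4},D]$. Write $s\in\mathcal S$ as $s_0p_1\cdots p_k$, where $s_0$ is $D^{1/4}$-smooth, $p_i=D^{t_i}$ and $3/4>t_1\ge\dots\ge t_k>1/4$. If $d\le D$ divides $p_1\cdots p_k$, then $ds_0<D^{3/4}$, because multiplying by the primes of $s_0$ one at a time cannot jump over the interval. In particular $t_1+\dots+t_k>1$ and $k\ge2$. We divide $\mathcal S$ into two parts.

Let $\mathcal S_1$ be the part with $t_1>1/2$. For $i\ge2$ we have $t_1+t_i>3/4$, and hence $1-t_1<t_i\le t_1$. Also $s_0<D^{3/4-t_1}$.

Let $\mathcal S_2$ be the part with $t_1\le1/2$. Here $t_1+t_2\le1$, so $t_1+t_2<3/4$ and $k\ge3$. Moreover $t_1+t_2+t_3$ exceeds $3/4$, and hence exceeds $1$. It follows that $t_1>1/3$, that $1/4<t_i<3/8$ for $i\ge2$, and that $t_1+t_2>2/3$. The last inequality gives $s_0<D^{1/12}$.

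By \eqref{harm} and Mertens' theorems, $\sum_{s\in\mathcal S_j}1/s\le(c_j+o(1))(\varphi(m)/m)\log D$, where
\begin{align*}
c_1&=\int_{1/2}^{3/4}\Big(\frac34-t\Big)\Big(\frac t{1-t}-1\Big)\frac{dt}t=\frac12-\frac14\log2-\frac34\log\frac32<0.0227,\\
c_2&=\frac1{12}\Big(\log\frac32\Big)\Big(\frac32-1-\log\frac32\Big)<0.0032.
\end{align*}

If $r=1$, we move the largest prime factor of $s$ into $r$. The new $s$ exceeds $U/D$, so it still lies in $\mathcal S$. The new $r$ is a prime in $(D^{1/3},D^{3/4})$, and it exceeds $D^{1/2}$ if the new $s$ lies in $\mathcal S_1$. In this situation $U/s<D^{3/4}$, whereas $2U/s>D$ when no prime was moved. So only one of the two situations can occur for a given $s$. By the bound for $\Phi$ or by the prime number theorem, each $s\in\mathcal S_j$ admits at most $(j+1+o(1))U/(s\log D)$ values of $r$. Together with \eqref{first}, this gives the constant
\[\tfrac34\cdot0.5672+2c_1+3c_2<0.481.\qedhere\]
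\end{proof}

\section{Counting the solutions and final steps}\label{sfinal}

We now prove Proposition \ref{count}. Let $M<m\le2M$, and put
\[U=M^{(1+\lambda)/2},\qquad D=M^{2\lambda/5},\qquad H=M^{1+\eta}/U.\]
Then $x=4U^2$ and $35/12\le\log U/\log D\le13/4$, so Lemma \ref{density} applies.

We first arrange the integers having a divisor in $[D^{3/4},D]$ into a few product sets. Let $j_0=\lceil\sqrt{\log M}\,\rceil$. Call $u$ \emph{regular} if its largest $2^{j_0}$-smooth divisor $u_0$ is at most $M^\eta$ and if, for each $j\ge j_0$, it has at most one prime factor in $(2^j,2^{j+1}]$, counted with multiplicity. Since $\sum_{u\le2U}\log u_0\ll Uj_0$ and $\sum_{j\ge j_0}j^{-2}\ll1/j_0$, only $O(U/j_0)$ integers up to $2U$ are not regular.

The \emph{type} of a regular $u$ is the set of $j\ge j_0$ for which $u$ has a prime factor in $(2^j,2^{j+1}]$. For $u\le2U$ it has $O(j_0)$ elements, each of size $O(\log M)$, so only $M^{o(1)}$ types occur. Call such a type $\mathcal T$ \emph{good} if it has a subset $\sigma$ with
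\begin{equation}\label{window}
D^{3/4}M^{-2\eta}\le D_\sigma\le D,\qquad\text{where }D_\sigma=\prod_{j\in\sigma}2^j,
\end{equation}
and fix one such $\sigma$ for each good type. Let $\mathcal G$ be the set of regular $u\in(U,2U]$ of good type. This set does not depend on $m$, and it contains every regular $u\in(U,2U]$ with a divisor in $[D^{3/4},D]$.

The regular integers of type $\mathcal T$ are exactly the products $dn$, where $d$ is a product of one prime from $(2^j,2^{j+1}]$ for each $j\in\sigma$, and $n$ is regular of type $\mathcal T\setminus\sigma$. This representation is unique, and $D_\sigma\le d\le D_\sigma M^\eta$. If $dn\in\mathcal G$, then both $d$ and $n$ lie between $M^{3\lambda/10-2\eta}$ and $2M^{1/2+\lambda/5+2\eta}$. Since $5/8<\lambda\le3/4$ and $\eta$ is small, they satisfy the size condition in \eqref{cong}. Hence $J_4(b)$ is at least the number of $(u,v)\in\mathcal G^2$ with $uv\equiv b\Mod m$.

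Fix a smooth function $F$ supported in $[1,2]$, with $0\le F\le1$ and $\int F=0.99$. As $1_{\mathcal G}(u)1_{\mathcal G}(v)\ge1_{\mathcal G}(u)+1_{\mathcal G}(v)-1$, we have
\begin{equation}\label{vector}
J_4(b)\ge2\Sigma_{\mathcal G}-\Sigma,\qquad\Sigma=\sum_{uv\equiv b\Mod m}F(u/U)F(v/U),
\end{equation}
where $\Sigma_{\mathcal G}$ is the part of $\Sigma$ with $u\in\mathcal G$. Write $X=\varphi(m)U^2/m^2$, so that $X\gg M^\lambda/\log L$. Lemma \ref{weil} and partial summation give
\begin{equation}\label{total}
\Sigma=(0.99^2+o(1))X.
\end{equation}

Poisson summation in $v$ gives
\[\Sigma_{\mathcal G}=\sum_{\substack{u\in\mathcal G\\(u,m)=1}}F(u/U)\sum_{h\in\mathbb Z}e\Big(\frac{bh\overline u}m\Big)\int F(my/U)\,e(-hy)\,dy.\]
By Lemma \ref{density} and the count of integers that are not regular, the terms with $h=0$ contribute at least
\begin{equation}\label{zero}
0.99\,(0.99-0.485+o(1))X\ge0.495X.
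\end{equation}
The terms with $|h|>H$ contribute $O(1)$, by repeated integration by parts. Let $\mathcal R(m)$ be the maximum, over reduced $b$, of the absolute value of the remaining part.

To estimate $\mathcal R(m)$, we split the sum by type, write $u=dn$ with $n\le N=2U/D_\sigma$, and separate the variables in $F(dn/U)$ by Mellin inversion. The integral over $y$ is confined to $[U/2M,2U/M]$, and we bound $F(my/U)$ by $1$ after taking it outside the sums. We are left with
\[B_m=\max_{(b,m)=1}\sum_{\substack{d\le D_\sigma M^\eta\\(d,m)=1}}|S_m(b\overline d)|,\]
where $S_m$ is as in Lemma \ref{fourth} and $H\le N\le M$. Its coefficients depend on the type, on $y$ and on the Mellin variable, but not on $m$, $b$ or $d$.

The classes $b\overline d$ are reduced and distinct. H\"older's inequality therefore bounds $B_m^4$ by $(D_\sigma M^\eta)^3$ times the fourth moment of $S_m$ over all reduced classes, and this bound is free of $b$. By Lemma \ref{fourth} and \eqref{window},
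\begin{equation}\label{two}
\sum_{M<m\le2M}B_m^4\ll U^4M^{3\eta+o(1)}\Big(\frac{M^2H^2D_\sigma}{U^2}+\frac{H^3U}{D_\sigma^2}\Big)\ll U^4M^{2-8\lambda/5+10\eta+o(1)}.
\end{equation}
Minkowski's inequality, applied to the sum over types and to the two integrals, now gives
\[\sum_{M<m\le2M}\mathcal R(m)^4\ll(U^2/M)^4M^{2-8\lambda/5+11\eta}.\]
Hence $\mathcal R(m)\le U^2M^{-1-\eta}=o(X)$ for all but $O(M^{2-8\lambda/5+15\eta})$ moduli $m\in(M,2M]$. For each remaining modulus and every reduced $b$, the estimates \eqref{vector}, \eqref{total} and \eqref{zero} yield
\[J_4(b)\ge(0.99-0.99^2+o(1))X\ge\frac x{mL}.\]
This proves Proposition \ref{count}, and with it Theorem \ref{main}. \qed

\begin{remark}\label{limit}
The two terms in \eqref{two} are useful only when, roughly, $M^{(1-\lambda)/2}<D_\sigma<M^{2\lambda-1}$. This range is empty for $\lambda\le3/5$. So even with a sharper substitute for Lemma \ref{density}, the argument cannot give an exponent below $8/5$.
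\end{remark}

\end{document}
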